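\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newcommand\C{\mathbb C}
\newcommand\R{\mathbb R}
\newcommand\Z{\mathbb Z}
\newcommand\e{\varepsilon}
\newcommand\Cp{\operatorname{Cap}}
\newcommand\head[1]{\medskip\noindent{\bf #1}}
\numberwithin{equation}{section}
\title[A Wiener test on generic submanifolds]{A Wiener test for non-plurithinness of subsets of a generic submanifold in $\C^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract:} Let $M\subset\C^n$ be a generic $C^1$ submanifold of dimension $m$. We prove a capacitary test of Wiener type for a set $E\subset M$ to be non-plurithin at $p\in M$. It applies whenever $\int_0 dr/(r|\log H^m(E\cap B(p,r))|)=\infty$, and this condition on the measure is optimal for every $M$. It also applies to Hausdorff contents of every dimension $d>m-1$ and to the Riesz capacity of the critical dimension $m-1$. We further show that a set of density one at $p$ is non-plurithin there as soon as $M$ is Lipschitz and has a generic tangent plane at the single point $p$. These results improve a theorem of Sadullaev and Zeriahi on sets of full measure in $C^2$ submanifolds and answer their open problem.

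\section{Introduction}

A real subspace of $\C^n$ is {\it generic} if it spans $\C^n$ over $\C$, and a $C^1$ submanifold is generic if all its tangent spaces are. A generic submanifold is large enough for the value of a plurisubharmonic (psh) function at any of its points to be recovered as an upper limit along it. We ask how small a subset can be and still keep this property. Throughout, $n\ge2$.

\head{Definition.} {\it A set $E\subset\C^n$ is plurithin at $p$ if $p$ is not an accumulation point of $E$, or if some function $u$, psh near $p$, satisfies}
$$\limsup_{E\setminus\{p\}\ni z\to p}u(z)<u(p).$$

Put $E_r=(E\setminus\{p\})\cap B(p,r)$, where $B(p,r)$ is the open ball. We write $H^d$ for Hausdorff outer measure and $H^d_\infty$ for Hausdorff content, the infimum of $\sum r_j^d$ over all coverings by balls of radii $r_j$. Given the dimension $m\ge n$ of the submanifold and a positive measure $\mu$ on $\C^n$, let
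$$U^\mu(z)=\int\frac{d\mu(w)}{|z-w|^{m-1}},\qquad
\|\mu\|_*=\sup_{z\in\C^n,\ r>0}\frac{\mu(B(z,r))}{\min(r,1)^{m-1}},$$
$$\Cp(A)=\inf\{\mu(\C^n):U^\mu\ge1\text{ on }A\},\qquad
\Gamma(A)=\inf\{\|\mu\|_*:U^\mu\ge1\text{ on }A\}.$$
Thus $\Cp$ is the Riesz capacity of dimension $m-1$, and $\Gamma$ is a capacity of Morrey type (compare [AX04]). Our main result is the following test.

\head{Theorem 1.} {\it Let $M\subset\C^n$ be a generic $C^1$ submanifold of dimension $m$, let $p\in M$, and let $E\subset M$ be any set. If
\begin{equation}\label{W}
\int_0\Gamma(E_r)\,\frac{dr}r=\infty,
\end{equation}
then $E$ is non-plurithin at $p$. Each of the following conditions implies \eqref{W}:
\begin{itemize}
\item[(a)] $\displaystyle\int_0\frac{dr}{r\,|\log H^d_\infty(E_r)|}=\infty$ for some $d\in(m-1,m]$;
\item[(b)] $\displaystyle\int_0\frac{\Cp(E_r)}{r^{m-1}}\,\frac{dr}r=\infty$.
\end{itemize}}

Here $1/|\log0|=0$. On $M$ the content $H^m_\infty$ is locally comparable to $H^m$. So if $E$ is plurithin at $p$, then $H^m(E_r)=O(r^N)$ for every $N$, because the function $1/|\log H^m(E_r)|$ is monotone and integrable against $dr/r$.

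For conditions on $H^m$ the regularity can be lowered further. A {\it Lipschitz submanifold} is locally the graph of a Lipschitz map over a real $m$-plane. It has a tangent plane at the points where this map is differentiable. We call it {\it uniformly generic} near $p$ if there is $c>0$ such that, for $z\in M$ near $p$ and small $r$, the set $M\cap B(z,r)$ does not lie in the $cr$-neighbourhood of any complex affine hyperplane. Generic $C^1$ submanifolds, and graphs $y=h(x)$ with Lipschitz constant less than $1$, are examples (see Section 4).

\head{Theorem 2.} {\it Let $M\subset\C^n$ be a Lipschitz submanifold of dimension $m$, let $p\in M$ and $E\subset M$. Then $E$ is non-plurithin at $p$ in each of the following cases.
\begin{itemize}
\item[(i)] $M$ has a generic tangent plane at $p$, and
$$\liminf_{r\to0}r^{-m}H^m\big((M\setminus E)\cap B(p,r)\big)=0.$$
\item[(ii)] $M$ is uniformly generic near $p$, and $\displaystyle\int_0\frac{dr}{r\,|\log H^m(E_r)|}=\infty$.
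\end{itemize}}

The next theorem shows that these results are sharp.

\head{Theorem 3.} {\it
\begin{itemize}
\item[(i)] Let $M$ be any Lipschitz submanifold of dimension $m$, $p\in M$ and $0<d\le m$. Let $\varphi:(0,r_0)\to(0,1)$ be nondecreasing with $\int_0dr/(r|\log\varphi(r)|)<\infty$. Then some relatively open set $E\subset M$ is plurithin at $p$ and has $H^m(E_r)\ge\varphi(r)$ and $H^d_\infty(E_r)\ge\varphi(r)$ for all small $r$.
\item[(ii)] Let $M=\R^{2n-m}\times\C^{m-n}$ with $n\le m<2n$, and $E=\{z\in M:z_1\in A\}$, where $A\subset\R\setminus\{0\}$ and $A\cup\{0\}$ is compact. Then each of \eqref{W} and {\rm(b)} is necessary and sufficient for $E$ to be non-plurithin at $0$. Moreover, $d=m-1$ cannot be allowed in {\rm(a)}.
\item[(iii)] For every $d\in(1,2)$ there is a uniformly generic Lipschitz surface in $\C^2$ with a subset that satisfies {\rm(a)} for this $d$, satisfies {\rm(b)}, and is plurithin at $p$.
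\item[(iv)] Plurithinness at $0$ of subsets of $\R^n\subset\C^n$ is not invariant under $C^\infty$ diffeomorphisms of $\R^n$ fixing $0$.
\end{itemize}}

By (iv), the test \eqref{W} is not a necessary condition for general sets, and no condition independent of smooth coordinates on $M$ can be both necessary and sufficient.

Edigarian and Wiegerinck [EW10] proved that $M\setminus P$ is non-plurithin at each point of a maximal totally real $C^1$ manifold $M$ when $P$ is pluripolar. Sadullaev and Zeriahi [SZ13] replaced $P$ by any set of measure zero, for generic $M$ of class $C^2$. They asked whether, for smooth $M$, one may remove a set of density zero at $p$. Each of Theorems 1 and 2 contains their theorem and answers this question affirmatively. Later work gave Lipschitz continuity of the Green function of a compact generic $C^2$ manifold [SZ16], and exponential integrability of psh functions on sufficiently smooth generic manifolds (Vu [Vu18], Berndtsson [Be23]). For such smooth $M$, the case $d=m$ of (a) could also be approached by rescaling these exponential estimates, although I have not found it stated in the literature.

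The proofs in [EW10] and [SZ13] use attached analytic discs. We instead estimate the mass of $dd^cu$ near $M$. Estimates in tubes of constant width are due to Berndtsson, for $\R^n$ [Be78] and for smooth $M$ [Be23]; see also Duval [Du16]. We need tubes of variable width around $C^1$ manifolds. We handle them with an exact $2$-form whose $(1,1)$-part is nonnegative. Its construction uses a directional version of the Gaussian Beurling--Ahlfors extension of [FKP91]. The proof of Theorem 2 is independent of this construction. It combines a counting of cubes in the spirit of [LM18] with a stopping time argument familiar from $T(b)$ theorems [Ch90].

\section{Construction of a positive form along a graph}

We first recall some standard facts ([De12], Chapters I and III). If $u$ is psh in a domain of $\C^k$, put $\nu(z,r)=c_kr^{2-2k}\Delta u(B(z,r))$. The constant $c_k>0$ is chosen so that Jensen's formula reads
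\begin{equation}\label{jensen}
u(z)=\lambda(z,\rho)-\int_0^\rho\nu(z,r)\,\frac{dr}r,
\end{equation}
where $\lambda(z,\rho)$ is the mean of $u$ on $\partial B(z,\rho)$. The function $\nu(z,r)$ is nondecreasing in $r$. More precisely, the Lelong--Jensen formula states that, with $c_k'>0$,
\begin{equation}\label{LJ}
\nu(a,r)-\nu(a,s)=c_k'\int_{s\le|z-a|<r}\sum_{i,j}\frac{(z_i-a_i)\overline{(z_j-a_j)}}{|z-a|^{2k}}\,\frac{\partial^2u}{\partial z_i\partial\bar z_j}.
\end{equation}
Plurithinness will be used only through the following lemma.

\head{Lemma 1.} {\it If $E\subset\C^k$ is plurithin at $0$, there is a function $u$, psh near $0$, such that $\int_0\nu(0,r)\,dr/r<\infty$ and, for all small $\rho$,}
\begin{equation}\label{thin}
\int_0^\rho\nu(z,r)\,\frac{dr}r\ge1\qquad(z\in E,\ 0<|z|\le\rho).
\end{equation}

\noindent{\it Proof.} Choose $u$ with $u(0)=0$ and $u\le-2$ on $E\setminus\{0\}$ near $0$. The first assertion follows from \eqref{jensen}. By upper semicontinuity and the submean inequality, the mean of $|u|$ on $B(0,2\rho)$ tends to $0$ with $\rho$. Since $\lambda(z,\rho)$ is at least the mean of $u$ on $B(z,\rho)$, we get $\lambda(z,\rho)\ge-1$ for $|z|\le\rho$ and small $\rho$. Now apply \eqref{jensen} at $z$. $\rhd$

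\medskip
In the rest of this section we work in $\C^m$, $m\ge2$, with
$$F(x)=x+g(x),\qquad g:\R^m\to\C^m,\qquad |g(x)-g(x')|\le\e|x-x'|.$$
Constants $C$ depend only on $m$. In Lemmas 2 and 3 we assume that $g$ is smooth, with bounded derivatives of all positive orders.

Let $J$ be multiplication by $i$, let $\langle\cdot,\cdot\rangle$ be the real inner product, and let $\beta=\sum dx_k\wedge dy_k$. At a point $x+iy$ with $y\ne0$, put
$$t=|y|,\quad\omega=y/t,\quad\theta=\omega\cdot dx,\quad e_1=\omega\cdot\partial_x,\quad e_2=Je_1=\omega\cdot\partial_y.$$
Denote by $v^\perp$ the component of a vector $v$ orthogonal to $e_1$ and $e_2$. Since $d\omega=(dy-\omega\,dt)/t$,
\begin{equation}\label{dtheta}
-t\,d\theta(v,w)=(\beta-\theta\wedge dt)(v,w)=\beta(v^\perp,w^\perp).
\end{equation}
In particular $-d\theta(v,Jv)\ge0$. This inequality degenerates on the complex line spanned by $e_1$, so it does not survive a perturbation of $J$. The next lemma supplies a correction.

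\head{Lemma 2.} {\it For small $\e$ there are a smooth diffeomorphism $\Phi$ of $\C^m$ and a smooth real $1$-form $\alpha$ on $\{t>0\}$ such that $\Phi=F$ on $\R^m$, $\|d\Phi-\mathrm{Id}\|\le C\e$, and, with $J'=(d\Phi)^{-1}J\,d\Phi$,}
$$|\alpha+\theta|\le C\e,\qquad|d\alpha|\le\frac Ct,\qquad d\alpha(v,J'v)\ge\frac{|v^\perp|^2}{2t}.$$

\noindent{\it Proof.} ${\bf 1^0}$. Let $\gamma(s)=(2\pi)^{-1/2}e^{-s^2/2}$ and define
$$g_j(x,y)=(-1)^j\int_\R g(x+sy)\,\gamma^{(j)}(s)\,ds,\qquad G_j=g_j/t.$$
We have $|dg_j|\le C\e$ for $0\le j\le4$. Since $\int\gamma^{(j)}=0$ for $j\ge1$, it follows that
$$|G_j|+t\,|dG_j|\le C\e\qquad(1\le j\le4).$$
Integrate by parts in $s$ and use $\gamma^{(j+2)}=-s\gamma^{(j+1)}-(j+1)\gamma^{(j)}$. This gives $y\cdot\partial_xg_j=g_{j+1}$ and $y\cdot\partial_yg_j=g_{j+2}+jg_j$. Hence
\begin{equation}\label{rules}
\begin{aligned}
e_1g_j&=G_{j+1},& e_2g_j&=G_{j+2}+jG_j,\\
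t\,e_1G_j&=G_{j+1},\qquad& t\,e_2G_j&=G_{j+2}+(j-1)G_j.
\end{aligned}
\end{equation}
Put $\Phi=x+iy+g_0+ig_1$. This map is smooth, equals $F$ on $\R^m$, and differs from the identity by a $C\e$-Lipschitz map. So it is a diffeomorphism. By \eqref{rules},
$$d\Phi(e_2)-i\,d\Phi(e_1)=2G_2+iG_3.$$
Set $q=(|G_2|^2+|G_3|^2)^{1/2}$, so that $q\le C\e$. Then $|(J'-J)e_k|\le Cq$ for $k=1,2$, and therefore
\begin{equation}\label{J}
|(J'-J)v|\le C(q|v|+\e|v^\perp|).
\end{equation}

${\bf 2^0}$. Consider the real $1$-form
$$\psi=2\langle G_1,dg_0\rangle-|G_1|^2\theta+\langle G_2,G_3\rangle\,dt+\tfrac12|G_2|^2\theta.$$
With $\eta=dg_0-G_1\theta$, its differential is
$$d\psi=2\langle dG_1\wedge\eta\rangle+d\langle G_2,G_3\rangle\wedge dt+\langle G_2,dG_2\rangle\wedge\theta+\big(\tfrac12|G_2|^2-|G_1|^2\big)d\theta.$$
Thus $|\psi|+t|d\psi|\le C\e^2$. By \eqref{rules},
$$\eta(e_1)=0,\quad\eta(e_2)=G_2,\quad t\,e_1G_1=G_2,\quad t\,e_2G_1=G_3.$$
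Also $d\theta(e_k,\cdot)=0$ by \eqref{dtheta}. Consequently
$$t\,d\psi(e_1,e_2)=2|G_2|^2+\big(|G_3|^2+\langle G_2,G_4\rangle\big)-\langle G_2,G_4+G_2\rangle=q^2.$$
If $w=w^\perp$, then $\theta(w)=dt(w)=0$, and every nonzero term of $d\psi(e_k,w)$ contains an undifferentiated factor $G_2$ or $G_3$. Hence
$$t\,|d\psi(e_k,w)|\le C\e q|w|\qquad(k=1,2).$$

${\bf 3^0}$. Put $\alpha=-\theta+\psi/\e$. The first two estimates of the lemma are clear. Let $|v|=1$, $b=|v^\perp|$ and $v'=J'v$. By \eqref{J},
$$|v'^\perp-Jv^\perp|\le C(q+\e b),\qquad|v'^\perp|\le C(b+q),$$
and
\begin{equation}\label{plane}
(\theta\wedge dt)(v,v')\ge1-b^2-C\e.
\end{equation}
Split $v$ and $v'$ into their components along $e_1,e_2$ and orthogonal to them. From \eqref{dtheta} and step $2^0$ we obtain
\begin{align*}
t\,d\alpha(v,v')&\ge b^2-Cb(q+\e b)+\frac{q^2}\e(1-b^2-C\e)-Cq(b+q)-C\e b(b+q)\\
&\ge(1-C\e)b^2-Cbq+(\e^{-1}-C)q^2.
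\end{align*}
Here we used $q^2b^2/\e\le C\e b^2$. For small $\e$ the last expression is at least $b^2/2$. $\rhd$

\medskip
We now truncate $\alpha$ at a variable distance from $\R^m$. Fix a smooth concave nondecreasing function $\chi$ on $[0,\infty)$ with $\chi(s)=s$ for $s\le1/2$ and $\chi(s)=1$ for $s\ge2$.

\head{Lemma 3.} {\it Let $\delta:\R^m\to(0,\infty)$ be smooth with $|\nabla\delta|\le\e$, and let $\alpha_\delta=\chi(t/\delta(x))\,\alpha$. For small $\e$,}
$$|\alpha_\delta|\le C\min(1,t/\delta),\quad|d\alpha_\delta|\le\frac C{\max(t,\delta)},\quad d\alpha_\delta(v,J'v)\ge\frac{\chi'(t/\delta)}{4\delta}|v|^2.$$

\noindent{\it Proof.} We have $t\le2\delta$ wherever $\chi'\ne0$. Hence
$$d\alpha_\delta=\chi\,d\alpha+\frac{\chi'}\delta\Big(dt-\frac t\delta\,d\delta\Big)\wedge\alpha=\chi\,d\alpha+\frac{\chi'}\delta\big(\theta\wedge dt+O(\e)\big),$$
and the upper bounds follow. Concavity gives $\chi/t\ge\chi'/\delta$. For $|v|=1$, Lemma 2 and \eqref{plane} then yield
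$$d\alpha_\delta(v,J'v)\ge\frac{\chi'}\delta\Big(\frac{b^2}2+1-b^2-C\e\Big)\ge\frac{\chi'}{4\delta}.\quad\rhd$$

Fix from now on $\e=\e(m)\le1/2$ so small that both lemmas hold and $\Phi$, $\Phi^{-1}$ are $2$-Lipschitz. Put $\kappa=\e/32$.

\head{Proposition.} {\it Let $g$ be any $\e$-Lipschitz map and let $u$ be psh in $B(F(a),4\rho)$, where $a\in\R^m$. For disjoint balls $B(x_j,r_j)\subset B(a,\rho)$ of $\R^m$,}
\begin{equation}\label{pack}
\sum_jr_j^{m-1}\,\nu(F(x_j),\kappa r_j)\le C\rho^{m-1}\,\nu(F(a),4\rho).
\end{equation}

\noindent{\it Proof.} After translating and dilating, $a=0$, $F(0)=0$ and $\rho=1$. We may assume that the family of balls is finite. In steps $1^0$ and $2^0$ we take $g$ as in the lemmas and $u$ smooth. These two steps do not use $F(0)=0$.

${\bf 1^0}$. Put $\tilde\alpha=(\Phi^{-1})^*\alpha_\delta$, $\sigma=d\tilde\alpha$ and $T=dd^cu$. We regard $t$ and $\delta(x)$ as functions of $z=\Phi(x+iy)$. Write $\sigma=\sigma_1+\tau+\bar\tau$, with $\sigma_1$ of type $(1,1)$ and $\tau$ of type $(2,0)$. Since $\sigma_1(v,Jv)=\sigma(v,Jv)$, Lemma 3 shows that $\sigma_1\ge0$, and that $\sigma_1\ge\beta/(16\delta)$ where $t\le\delta/2$.

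The $(k,k)$-part of $\sigma^k$ is $\sigma_1^k$ plus positive multiples of the forms $\sigma_1^{k-2j}\wedge\tau^j\wedge\bar\tau^j$. As $\tau^j$ has type $(2j,0)$, a product of top degree of $\tau^j\wedge\bar\tau^j$ with nonnegative $(1,1)$-forms is nonnegative. Thus, for $1\le k\le m-1$,
$$T\wedge\sigma^k\wedge\beta^{m-1-k}\ge T\wedge\sigma_1^k\wedge\beta^{m-1-k}\ge0.$$
For a cutoff function $\xi\ge0$, Stokes' formula on $\{t>0\}$ gives
$$\int\xi\,T\wedge\sigma^k\wedge\beta^{m-1-k}=-\int d\xi\wedge\tilde\alpha\wedge T\wedge\sigma^{k-1}\wedge\beta^{m-1-k}.$$
Indeed, the boundary term on $\{t=s\}$ tends to $0$ with $s$, because $\tilde\alpha=O(s)$ there and $\sigma$ is locally bounded. Put $B_l=B(0,3-l/m)$. We conclude that, for $1\le l\le m$ and $1\le k\le m-1$,
\begin{equation}\label{step}
\int_{B_l\cap\{t\le\delta/2\}}\delta^{-k}\,\Delta u\le C\int_{B_{l-1}}\max(t,\delta)^{1-k}\,\Delta u.
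\end{equation}

${\bf 2^0}$. Let $N=\Delta u(B_0)$. We claim that, for $0\le k\le m-1$,
$$\Delta u(B_k\cap\{t\le r\})\le CNr^{k-1/2}\qquad(0<r\le1).$$
This is trivial for $k=0$. If it holds for $k-1$, a dyadic decomposition in $t$ gives
$$\int_{B_{k-1}}\max(t,r)^{1-k}\Delta u\le CN\Big(1+\sum_{j\ge0}(2^jr)^{-1/2}\Big)\le CNr^{-1/2}.$$
Then \eqref{step}, with $l=k$ and $\delta\equiv2r$, proves the claim for $k$.

The case $k=m-1$ gives $\int_{B_{m-1}}t^{2-m}\Delta u\le CN$. Applying \eqref{step} once more, with $l=m$ and $k=m-1$, we get for every $\delta$ as in Lemma 3
\begin{equation}\label{tube}
\int_{B(0,2)\cap\{t\le\delta/2\}}\delta^{1-m}\,\Delta u\le C\,\Delta u(B(0,3)).
\end{equation}

${\bf 3^0}$. Take a smooth function $0\le\zeta\le1$, supported in the unit ball of $\R^m$, with $\zeta=1$ on $B(0,1/2)$ and $|\nabla\zeta|\le4$. Let
$$\delta(x)=\frac\e4\Big(\min_jr_j+\sum_jr_j\,\zeta\big((x-x_j)/r_j\big)\Big).$$
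Then $|\nabla\delta|\le\e$. Construct $\Phi$ from a mollification of $g$ that is uniformly within $\kappa\min r_j$ of $g$. If $z=\Phi(x+iy)$ lies in $B(F(x_j),\kappa r_j)$, then $|x+iy-x_j|<4\kappa r_j=\e r_j/8$. So $\e r_j/4\le\delta\le\e r_j/2$ and $t\le\delta/2$ at $z$. The balls $B(F(x_j),\kappa r_j)$ are therefore disjoint, and they lie in $B(0,2)$. For smooth $u$, \eqref{tube} gives
$$\sum_jr_j^{1-m}\Delta u\big(B(F(x_j),\kappa r_j)\big)\le C\,\Delta u(B(0,3)).$$
For general $u$, apply this to its mollifications. The right side is at most $C\Delta u(B(0,4))$, and the mass of an open ball is lower semicontinuous under weak convergence. This proves \eqref{pack}. $\rhd$

\section{Proof of Theorem 1}

\noindent{\bf 1. First case.} We begin with the set $F(\R^m)\subset\C^m$ of the Proposition, with $F(0)=0$. We prove that there is $C_0=C_0(m)$ with the following property.

\smallskip
{\it Let $u$ be psh near $\overline{B(0,C_0\rho)}$ and let $N=\nu(0,C_0\rho)$. There is a positive measure $\mu$ on $\R^m$, carried by $B(0,C_0\rho)$, such that $\mu(B(x,r))\le CNr^{m-1}$ for all $x$ and $r$, and}
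\begin{equation}\label{dom}
\int_0^\rho\nu(F(x),r)\,\frac{dr}r\le\int\frac{d\mu(x')}{|x-x'|^{m-1}}\qquad(|x|\le\rho).
\end{equation}

${\bf 1^0}$. A cube $Q\subset\R^m$ is taken half-open, with centre $x_Q$ and side $\ell_Q$. Let $Q_0$ be a cube of side $\ell_0=4\rho/\kappa$ that meets $\{|x|\le\rho\}$. For a dyadic subcube $Q$ of $Q_0$, put
$$a(Q)=\ell_Q^{m-1}\,\nu(F(x_Q),\kappa\ell_Q/2),\qquad s(Q)=\sup\sum_ja(Q_j).$$
The supremum is over all disjoint families of dyadic cubes $Q_j\subset Q$. Clearly $a(Q)\le s(Q)$, and $\sum s(Q')\le s(Q)$, where $Q'$ runs over the $2^m$ children of $Q$. If $C_0$ is large, then
$$\nu(F(x_Q),4\sqrt m\,\ell_Q)\le\nu(F(x_Q),C_0\rho/2)\le4^{m-1}N.$$
The Proposition, applied to the balls inscribed in the $Q_j$, gives $s(Q)\le C_1N\ell_Q^{m-1}$.

${\bf 2^0}$. We choose numbers $w(Q)$ such that
$$s(Q)\le w(Q)\le C_1N\ell_Q^{m-1},\qquad w(Q)=\sum w(Q').$$
Start with $w(Q_0)=s(Q_0)$. Once $w(Q)$ has been chosen, we have
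$$\sum s(Q')\le w(Q)\le\sum C_1N\ell_{Q'}^{m-1},$$
so $w(Q)$ can be divided among the children as required.

For each generation, place the mass $w(Q)$ at the centre of each of its cubes $Q$. Let $\mu_{Q_0}$ be a weak limit of a subsequence of these measures. Then $\mu_{Q_0}(\overline Q)\ge w(Q)\ge a(Q)$. The total mass is at most $C_1N\ell_0^{m-1}$, and a ball of radius $r\le\ell_0$ meets a bounded number of dyadic cubes of side comparable to $r$. Hence $\mu_{Q_0}(B(x,r))\le CNr^{m-1}$ for all $x$ and $r$.

${\bf 3^0}$. Fix an odd integer $K\ge4\sqrt m/\kappa$. Let $\mu$ be the sum of the measures $\mu_{Q_0}$ over all cubes $Q_0$ as above whose centres lie in $(\ell_0/K)\Z^m$. The number of these cubes is bounded in terms of $m$.

Let $|x|\le\rho$ and $\ell_k=2^{-k}\ell_0$. Consider all cubes of side $\ell_0$ centred in $(\ell_0/K)\Z^m$. Since $2^k$ and $K$ are coprime, the centres of their dyadic subcubes of side $\ell_k$ form a translate of $(\ell_k/K)\Z^m$. One such subcube $Q$ satisfies $|x-x_Q|\le\sqrt m\,\ell_k/(2K)$. It contains $x$, so its ancestor of side $\ell_0$ is one of the cubes used to define $\mu$. Moreover $|F(x)-F(x_Q)|\le\kappa\ell_k/4=2^{-k}\rho$. Therefore
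$$\nu(F(x),2^{-k}\rho)\le4^{m-1}\ell_k^{1-m}a(Q)\le C\ell_k^{1-m}\mu\big(B(x,2\sqrt m\,\ell_k)\big).$$
Summing over $k\ge0$ and multiplying $\mu$ by a constant, we obtain \eqref{dom}.

\head{2. General case.} Let $M$ be as in Theorem 1, with $p=0$, and suppose that $E$ is plurithin at $0$. We show that the integral in \eqref{W} converges. Constants may now depend on $M$.

Near $0$, the manifold $M$ is parametrized by $f(x)=\Lambda x+h(x)$. Here $\Lambda:\R^m\to T_0M$ is a linear isometry, and $h$ is a $C^1$ map into $(T_0M)^\perp$ with $h(0)=0$ and $Dh(0)=0$. Compose $h$ with the nearest point projection onto a small closed ball. Then $h$ is defined on $\R^m$ and its Lipschitz constant is as small as we wish. In particular
$$|x-x'|\le|f(x)-f(x')|\le2|x-x'|.$$

Extend $\Lambda$ to a complex linear map $\C^m\to\C^n$. It is onto, because $M$ is generic. Choose a linear right inverse $\Lambda'$ and put $g=\Lambda'h$ and $F(x)=x+g(x)$. We may assume that $g$ is $\e$-Lipschitz, and we have $f=\Lambda\circ F$. Composition with $\Lambda$ preserves plurisubharmonicity, so $F(f^{-1}(E))$ is plurithin at $0\in\C^m$. Let $u$ be the function given by Lemma 1 for this set.

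Let $r$ be small and $\rho=2r$. If $f(x)\in E_r$, then $|x|<r$ and $0<|F(x)|\le\rho$. By \eqref{thin} and \eqref{dom}, the measure $\tilde\mu=2^{m-1}f_*\mu$ satisfies $U^{\tilde\mu}\ge1$ on $E_r$. Hence
$$\Gamma(E_r)\le\|\tilde\mu\|_*\le C\,\nu(0,2C_0r).$$
By Lemma 1 the right side is integrable against $dr/r$. This proves the first assertion of the theorem.

\head{3. Conditions (a) and (b).} Suppose that the integral in \eqref{W} converges. We must show that those in (a) and (b) converge too. By monotonicity,
\begin{equation}\label{small}
\Gamma(E_r)\log\frac1r\le2\int_r^{\sqrt r}\Gamma(E_s)\,\frac{ds}s\longrightarrow0\qquad(r\to0).
\end{equation}
Let $r$ be small and let $N$ be slightly larger than $\Gamma(E_r)$. Choose $\mu$ with $\|\mu\|_*\le N$ and $U^\mu\ge1$ on $E_r$. In the formula
$$U^\mu(z)=(m-1)\int_0^\infty\mu(B(z,s))\,s^{-m}ds,$$
the range $s\ge\rho$ contributes at most $mN\log(1/\rho)$ when $\rho\le1/e$. So if this quantity is at most $1/2$, then
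\begin{equation}\label{near}
(m-1)\int_0^\rho\mu(B(z,s))\,s^{-m}ds\ge\frac12\qquad(z\in E_r).
\end{equation}

For (a), take $\rho=\exp(-1/(2mN))$ and put $\tau=d-m+1>0$. By \eqref{near}, for each $z\in E_r$ there is $s\le\rho$ with
$$\mu(B(z,s))\ge\frac\tau{4m}\rho^{-\tau}s^d.$$
The $5r$-covering lemma gives $H^d_\infty(E_r)\le C\rho^\tau\mu(\C^n)\le Ce^{-\tau/(2mN)}$, where $C$ may depend on $d$. Letting $N\downarrow\Gamma(E_r)$, we get $1/|\log H^d_\infty(E_r)|\le C\,\Gamma(E_r)$ for small $r$.

For (b), take $\rho=r$, which \eqref{small} allows. By \eqref{near}, the restriction of $\mu$ to $B(p,2r)$ has potential at least $1/2$ on $E_r$. Its mass is at most $N(2r)^{m-1}$. Hence $\Cp(E_r)\le2^mr^{m-1}\Gamma(E_r)$. $\rhd$

\section{Proof of Theorem 2}

Take $p=0$ and parametrize $M$ near $0$ as a graph, by a map $f:\R^m\to\C^n$ with
$$f(0)=0,\qquad|x-x'|\le|f(x)-f(x')|\le L|x-x'|.$$
Put $R=L\sqrt m$, and write $|\cdot|$ for Lebesgue outer measure on $\R^m$. Given $c_0>0$, call a cube $Q$ {\it spread} if $f(Q)$ does not lie in the $c_0\ell_Q$-neighbourhood of any complex affine hyperplane. Then $M$ is uniformly generic near $0$ exactly when, for some $c_0$, all small cubes near $0$ are spread.

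This is the case if $Df$ takes its values, almost everywhere, in a compact convex set $\mathcal K$ of linear maps with generic image. Indeed, suppose that $Q$ is not spread. Then there is a complex linear form $l$ of norm one such that $l\circ f$ has oscillation at most $2c_0\ell_Q$ on $Q$. The mean $D_Q\in\mathcal K$ of $Df$ on $Q$ satisfies $\|l\circ D_Q\|\le2\sqrt m\,c_0$. By compactness this is impossible for small $c_0$. This justifies the examples in the introduction.

Now let $E$ be plurithin at $0$ and take $u$ from Lemma 1. For small cubes near $0$, put
$$\nu(Q)=\sup_{x\in Q}\nu(f(x),3R\ell_Q).$$
Note that $\nu(Q')\le\nu(Q)$ if $Q'\subset Q$. Constants may depend on $n,m,L$ and $c_0$.

\medskip
${\bf 1^0}$. {\it There are an integer $P\ge2$ and a number $\eta\in(0,1)$ such that, if a spread cube $Q$ is divided into $P^m$ equal children, then some child $Q'$ has $\nu(Q')\le(1-\eta)\nu(Q)$.}

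We may rescale so that $\ell_Q=1$. Choose $a_0,\dots,a_n\in f(Q)$ successively, with $a_k$ at distance at least $c_0$ from a complex hyperplane through $a_0,\dots,a_{k-1}$. The vectors $a_k-a_0$, $1\le k\le n$, have length at most $R$, and their determinant has modulus at least $c_0^n$. So every nonnegative Hermitian form $\mathcal H$ satisfies, for every $z$,
$$\operatorname{tr}\mathcal H\le C\sum_{k=1}^n\mathcal H(a_k-a_0)\le C'\sum_{k=0}^n\mathcal H(z-a_k).$$
Let $0<s<1$ and $\nu_*=\min_k\nu(a_k,s)$. Add the formulas \eqref{LJ} with centres $a_k$ and radii $s$ and $3R$. Since $B(a_0,2R)\subset B(a_k,3R)$, we get
$$(n+1)(\nu(Q)-\nu_*)\ge c\,\Delta u\Big(B(a_0,2R)\setminus\bigcup_kB(a_k,s)\Big)\ge c'\nu_*-Cs^{2n-2}\nu(Q).$$
As $n\ge2$, we can fix $s$ and $\eta>0$ so that $\nu_*\le(1-2\eta)\nu(Q)$.

Choose $k$ with $\nu(a_k,s)=\nu_*$, and let $Q'$ be the child containing $f^{-1}(a_k)$. If $P$ is large, then for all $x\in Q'$
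$$\nu\Big(f(x),\frac{3R}P\Big)\le\nu\Big(f(x),s-\frac RP\Big)\le\Big(\frac s{s-R/P}\Big)^{2n-2}\nu_*\le(1-\eta)\nu(Q).$$

${\bf 2^0}$. Let $Q_0$ be a cube centred at $0$ with small side $\ell$, and subdivide it repeatedly in this way. Let $G$ be the set of $x\in Q_0$ such that every cube of the subdivision containing $x$, including $Q_0$, is spread. We claim that
\begin{equation}\label{exp}
|G\cap f^{-1}(E)|\le e\,\ell^m\exp\big(-c/\nu(0,6R\ell)\big).
\end{equation}

Define functions $S_{Q,k}$ on $Q$ as follows. Put $S_{Q,k}=0$ if $k=0$ or if $Q$ is not spread. Otherwise put $S_{Q,k}=\nu(Q)+S_{Q',k-1}$ on each child $Q'$. Let $N>\nu(Q_0)$ and $a=\eta P^{-m}/2$. We show by induction on $k$ that
\begin{equation}\label{ind}
\frac1{|Q|}\int_Qe^{aS_{Q,k}/N}dx\le e^{\nu(Q)/N}.
\end{equation}
Only the case of a spread cube and $k\ge1$ needs proof. Put $X=\nu(Q)/N\in[0,1]$. By step $1^0$ and the induction hypothesis, the left side is at most
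$$e^{aX}e^X\big(1-P^{-m}(1-e^{-\eta X})\big).$$
This is at most $e^X$, since $1-e^{-\eta X}\ge\eta X/2$.

The functions $S_{Q_0,k}$ increase to a limit $S$, and by \eqref{ind} the mean of $e^{aS/N}$ on $Q_0$ is at most $e$. If $x\in G\cap f^{-1}(E)$ and $x\ne0$, then \eqref{thin} gives
$$1\le\int_0^{3R\ell}\nu(f(x),r)\,\frac{dr}r\le S(x)\log P.$$
Apply Chebyshev's inequality and let $N\downarrow\nu(Q_0)$. Since $\nu(Q_0)\le4^{n-1}\nu(0,6R\ell)$, we obtain \eqref{exp}.

\medskip
${\bf 3^0}$. Suppose that $M$ is uniformly generic. For suitable $c_0$ we have $G=Q_0$. Also $E_{\ell/2}\subset f(Q_0)$. So \eqref{exp} gives
$$1/|\log H^m(E_{\ell/2})|\le C\nu(0,6R\ell)$$
for small $\ell$. By Lemma 1 the integral in (ii) converges. This proves (ii).

\medskip
${\bf 4^0}$. Suppose only that $Df(0)$ exists and has generic image. After renumbering the variables, the complex determinant
$$D(x)=\det(\partial f_j/\partial x_k)_{1\le j,k\le n}$$
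satisfies $D(0)\ne0$. For complex $2L$-Lipschitz functions $\phi_1,\dots,\phi_n$ we have
\begin{equation}\label{null}
\Big|\int_Qd\phi_1\wedge\dots\wedge d\phi_n\wedge dx_{n+1}\wedge\dots\wedge dx_m\Big|\le C\ell_Q^{m-1}\sup_Q|\phi_1|.
\end{equation}
This follows from Stokes' formula for smooth functions, and by mollification in general. We use it twice.

First, suppose that $Q$ is not spread. After a unitary map and a translation, $|f_1|\le c_0\ell_Q$ on $Q$. This change multiplies $D$ by a constant of modulus one, so $|\int_QD|\le Cc_0|Q|$, with $C$ independent of $c_0$. We may therefore fix $c_0$ so that $Q$ is spread whenever the mean of $\phi=\operatorname{Re}(D/D(0))$ on $Q$ is at least $1/3$.

Second, $f(x)-Df(0)x=o(\ell)$ on $Q_0$. Replace the components of $f$ by their linear parts, one at a time. By \eqref{null}, the mean of $\phi$ on $Q_0$ tends to $1$ as $\ell\to0$.

Remove from $Q_0$ the maximal cubes of the subdivision on which the mean of $\phi$ is less than $1/3$. What remains is contained in $G$. Hence, for small $\ell$,
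$$\tfrac23\ell^m\le\int_{Q_0}\phi\,dx\le\tfrac13\ell^m+\|\phi\|_\infty|G|.$$
Thus $|G|\ge c_1\ell^m$, with $c_1>0$ independent of $\ell$. Since $\nu(0,r)\to0$ by Lemma 1, \eqref{exp} gives $|Q_0\setminus f^{-1}(E)|\ge c_1\ell^m/2$ for all small $\ell$. The map $f$ does not decrease distances, and $f(Q_0)\subset B(0,R\ell)$. So $M\setminus E$ has positive lower density at $0$. This proves (i). $\rhd$

\section{Proof of Theorem 3}

We shall use a simple observation. If $A\subset\C\setminus\{0\}$ is thin at $0$, for instance countable, then $\{z:z_k\in A\}$ is plurithin at $0$. To see this, take a subharmonic function of $z_k$ alone.

\head{1. The integral condition.} Put $r_j=\exp(-2^j)$ and $L_j=|\log\varphi(r_j)|$. The integral over $[r_j,r_{j-1}]$ is at least $2^{j-1}/L_j$, so $\sum2^j/L_j<\infty$. For large $j$, choose $a_j\in M$ with $|a_j-p|=r_{j+1}/2$, and put $\rho_j=\exp(-L_j/(2m))$. Since $L_j/2^j\to\infty$, we have $\rho_j<r_{j+1}/2$ for large $j$. Set
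$$E=M\cap\bigcup_{j\ge j_0}B(a_j,\rho_j),\qquad u(z)=\sum_{j\ge j_0}\frac{2m}{L_j}\log|z-a_j|.$$
For large $j_0$, all terms are negative on $B(p,1/2)$ and $u(p)>-1/2$. So $u$ is psh there, and $u\le-1$ on $E$. Hence $E$ is plurithin at $p$.

If $r_{j+1}\le r\le r_j$, then $E_r\supset M\cap B(a_j,\rho_j)$. This set projects onto a set containing an $m$-dimensional ball of radius $c\rho_j$. Thus $H^m(E_r)$ and $H^d_\infty(E_r)$ are both at least $c'\rho_j^m=c'\varphi(r_j)^{1/2}$, which exceeds $\varphi(r)$ for large $j$. This proves (i).

\head{2. The critical dimension.} By Theorem 1, (b) implies \eqref{W}, and \eqref{W} implies non-plurithinness. Conversely, let $E$ be non-plurithin at $0$. Then $A$ is not thin at $0$. Put $K_r=(A\cup\{0\})\cap[-r/2,r/2]$. Wiener's criterion in integral form ([Ts59], Chapter III) says that
$$\int_0\frac{dr}{r\log(1/\operatorname{cap}K_r)}=\infty,$$
where $\operatorname{cap}$ is logarithmic capacity.

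Let $\mu_r$ be the product of the equilibrium measure of $K_r$ with Lebesgue measure on the ball $B(0,r/2)$ in the other $m-1$ real variables of $M$. It is carried by $E_r$ and has mass $cr^{m-1}$. Integration of the kernel $|z-w|^{1-m}$ in those $m-1$ variables gives at most $C(1+\log^+(1/|z_1-w_1|))$. The equilibrium potential is at most $\log(1/\operatorname{cap}K_r)$. So, for small $r$, we have $U^{\mu_r}\le C\log(1/\operatorname{cap}K_r)$ everywhere. If $U^\mu\ge1$ on $E_r$, then
$$cr^{m-1}\le\int U^\mu d\mu_r=\int U^{\mu_r}d\mu\le C\mu(\C^n)\log(1/\operatorname{cap}K_r).$$
Hence (b) holds.

For $A=\{2^{-j}:j\ge1\}$, the set $E$ is plurithin at $0$, although $H^{m-1}_\infty(E_r)\ge cr^{m-1}$. This completes (ii).

\head{3. A Lipschitz surface.} Put $\vartheta=4^{-1/d}\in(1/4,1/2)$. The children of a closed square $Q\subset\C$ will be the four squares of side $\vartheta\ell_Q$ concentric with its quarters. Let $Q^*$ be the square concentric with $Q$ of side $\ell_Q/(2\vartheta)$. If $Q$ is a child, then $Q^*$ is a quarter of its parent.

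Start from the disjoint squares with centres $8^{-j}$ and sides $8^{-j}/2$, $j\ge1$. Their descendants define self-similar Cantor sets $K_j$. These satisfy $H^d_\infty(K_j)=c\,8^{-jd}$ with $c>0$. As $d>1$, they also satisfy $\Cp(K_j\times\{0\})=c'8^{-j}$ with $c'>0$; here $m=2$.

Let $Q$ be a descendant with centre $z_Q$ and parent $\hat Q$. Choose a smooth divergence-free vector field $V_Q:\C\to\C$, supported in the interior of $Q^*$, such that
$$V_Q=z_Q-z_{\hat Q}\ \text{ on }Q,\qquad|V_Q|\le C\ell_Q,\qquad|DV_Q|\le C.$$
The rotated gradient of the product of a cutoff function and an affine function vanishing at $z_Q$ will do. The sets $\{DV_Q\ne0\}$ are pairwise disjoint. Hence
$$V(z)=z-\sum_QV_Q(z)$$
is Lipschitz, $V(0)=0$, and $\operatorname{div}V=2$ almost everywhere. On $K_j$ the sum telescopes, and $V=8^{-j}$.

Let $M=\{(z,\overline{V(z)}):z\in\C\}$. The differentials of this parametrization have the form $z\mapsto(z,az+b\bar z)$, with $\operatorname{Re}b=\frac12\operatorname{div}V=1$ and $|a|,|b|\le C$. Such maps form a compact convex set and have generic image. So $M$ is uniformly generic, by Section 4. The set $E=\bigcup_jK_j\times\{8^{-j}\}\subset M$ is plurithin at $0$ by the observation above. Yet $H^d_\infty(E_r)\ge cr^d$ and $\Cp(E_r)\ge cr$. This proves (iii).

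\head{4. Smooth changes of variables.} Let $I_j=[4^{-j},2\cdot4^{-j}]$ and $E=\bigcup_{j\ge1}I_j\times\{0\}\subset\R\times\R^{n-1}$. By Wiener's criterion in the $z_1$-axis, $E$ is non-plurithin at $0$. Take $\xi\in C_0^\infty((3/4,3))$ with $\xi=1$ on $[1,2]$, and put
$$h(s)=\sum_{j\ge1}e^{-4^j}\xi(4^js).$$
This function is smooth and flat at $0$. The diffeomorphism $x\mapsto(x_1,x_2+h(x_1),x_3,\dots,x_n)$ maps $E$ into $\bigcup_j\{z_2=e^{-4^j}\}$, which is plurithin at $0$. This proves (iv). $\rhd$

\head{Open problem:} Does Theorem 2(i) remain true when $M$ is only a continuous graph, with a generic tangent plane at $p$ and $H^m(M\cap B(p,r))=O(r^m)$?

\bigskip
\begin{center}\textbf{References}\end{center}
\medskip

\noindent[AX04] D. R. Adams and J. Xiao: {\it Nonlinear potential analysis on Morrey spaces and their capacities}. Indiana Univ. Math. J. 53 (2004).

\noindent[Be78] B. Berndtsson: {\it Zeros of analytic functions of several variables}. Ark. Mat. 16 (1978), 251--262.

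\noindent[Be23] B. Berndtsson: {\it Plurisubharmonic functions and real submanifolds of $\C^n$}. Indag. Math. 34 (2023), 357--366.

\noindent[Ch90] M. Christ: {\it A $T(b)$ theorem with remarks on analytic capacity and the Cauchy integral}. Colloq. Math. 60/61 (1990), 601--628.

\noindent[De12] J.-P. Demailly: {\it Complex analytic and differential geometry}. Online book, 2012.

\noindent[Du16] J. Duval: {\it On a result by Y. Groman and J. P. Solomon}. Math. Ann. 364 (2016); arXiv:1502.04929.

\noindent[EW10] A. Edigarian and J. Wiegerinck: {\it Shcherbina's theorem for finely holomorphic functions}. Math. Z. 266 (2010), 393--398.

\noindent[FKP91] R. Fefferman, C. Kenig and J. Pipher: {\it The theory of weights and the Dirichlet problem for elliptic equations}. Ann. of Math. 134 (1991), 65--124.

\noindent[LM18] A. Logunov and E. Malinnikova: {\it Quantitative propagation of smallness for solutions of elliptic equations}. Proc. ICM, Rio de Janeiro, 2018.

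\noindent[SZ13] A. Sadullaev and A. Zeriahi: {\it Subsets of full measure in a generic submanifold in $\C^n$ are non-plurithin}. Math. Z. 274 (2013); arXiv:1207.3312.

\noindent[SZ16] A. Sadullaev and A. Zeriahi: {\it H\"older regularity of generic manifolds}. Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) 16 (2016), 369--382.

\noindent[Ts59] M. Tsuji: {\it Potential theory in modern function theory}. Maruzen, Tokyo, 1959.

\noindent[Vu18] D.-V. Vu: {\it Complex Monge--Amp\`ere equation for measures supported on real submanifolds}. Math. Ann. 372 (2018); arXiv:1608.02794.

\end{document}
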